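\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{The Bernoulli decomposition theorem\\ by convex minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

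\begin{document}
\maketitle

\begin{abstract}
We prove the Bernoulli decomposition theorem of Bednorz and Lata{\l}a by
minimizing one explicit convex function. The minimizer is the decomposition.
Its first-order conditions couple a Gaussian vector with a random index, given
which each Gaussian coordinate has second moment at most two. We then truncate
the coordinates at a fixed level. The bounded part contributes at most a
multiple of the Bernoulli supremum, and the rest contributes at most half of
the minimum. The inputs are the Brascamp--Lieb variance inequality and the
Gaussian majorizing measure theorem; a short proof of the latter is appended.
\end{abstract}

\section{Introduction}

Let $(\eps_i)_{i\ge1}$ be independent symmetric signs and let $(g_i)_{i\ge1}$
be independent standard Gaussian variables. The Bernoulli and Gaussian widths
of a nonempty set $T\subset\ell^2$ are
\[
 b(T)=\E\sup_{t\in T}\sum_{i\ge1}t_i\eps_i,\qquad
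 g(T)=\E\sup_{t\in T}\sum_{i\ge1}t_ig_i.
\]
When $T$ is infinite, each width is defined as the supremum of its values on
finite subsets. With $N_n=2^{2^n}$, put
\begin{equation}\label{eq:gamma}
 \gamma_2(S)=\inf_{(S_n)}\sup_{s\in S}\sum_{n\ge0}2^{n/2}\dist_2(s,S_n),
\end{equation}
the infimum being over nonempty sets $S_n\subset\ell^2$ with $|S_0|=1$ and
$|S_n|\le N_n$. We call such sets admissible nets.

Bednorz and Lata{\l}a~\cite{BL2014} settled Talagrand's Bernoulli conjecture
with the following result.

\begin{theorem}[Bernoulli decomposition]\label{thm:main}
There is a universal constant $C$ with the following property. If
$T\subset\ell^2$ is nonempty and $b(T)<\infty$, then some sets
$T_1,T_2\subset\ell^2$ satisfy
\[
 T\subset T_1+T_2,\qquad
 \sup_{x\in T_1}\norm{x}_1\le Cb(T),\qquad
 \gamma_2(T_2)\le Cb(T).
\]
\end{theorem}

In the other direction, chaining gives
$b(T)\le\sup_{x\in T_1}\norm{x}_1+C\gamma_2(T_2)$ whenever
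$T\subset T_1+T_2$. So the theorem determines $b(T)$ up to a constant factor.

The proof in~\cite{BL2014} builds a sequence of partitions by means of
chopping maps and a coordinate-removal principle. Bednorz, Martynek and
Meller~\cite{BMM} shortened the construction, keeping that principle and the
criterion which turns partitions into a decomposition. Liu and
Zadik~\cite{LZ} found an information-theoretic proof, which also gives a
version for a prescribed law of the index. It passes through the Bayes risk
of a Cauchy channel, an information--estimation inequality, a rate--distortion
integral, a multiscale decomposition and a minimax argument, and it ends with
the Gaussian majorizing measure theorem. They also report a proof generated
by a model at OpenAI, which we have not seen. For variables with log-concave
tails, see~\cite{HWW1,BMM2,HWW2}.

Our aim is to deduce Theorem~\ref{thm:main} from the Gaussian theory by an
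argument at a single scale. For finite $T\subset\R^d$ and
$G=(g_1,\ldots,g_d)$, we write $t=u_t+(t-u_t)$ and choose the vectors $u_t$
to minimize a smoothed version of
\[
 \E\max_{t\in T}\bigl(\norm{u_t}_1+\ip{t-u_t}{G}\bigr).
\]
This quantity dominates both $\max_t\norm{u_t}_1$ and
$g(\{t-u_t:t\in T\})$. At the minimizer it is essentially $\E\ip{\tau}{G}$
for a random index $\tau$ with $\E(g_i^2\mid\tau)\le2$. Truncate the $g_i$ at
a large constant level $K$. The bounded part contributes at most $Kb(T)$.
The conditional expectation of the rest, given $\tau$, has small supremum
norm and small subgaussian constant. It is therefore small against both parts
of the decomposition, and its contribution can be absorbed into the minimum.

One ingredient has a close precedent. Hua, Song and
Tudose~\cite[Proposition~3.3]{HST} couple $G$ with a finitely valued random
vector through softmax weights, found by optimizing a similar function, and
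use the uniform log-concavity of the conditional laws of $G$ to solve
Talagrand's convexity problem. Lemma~\ref{lem:optimal} uses a coupling of the
same form for the same reason. What we add is the $\ell^1$ term, which
confines the conditional means to the unit cube, and the truncation and
absorption argument.

The letter $C$ denotes a universal constant whose value may vary. The
universal constants $L$ and $K$ are fixed in Theorem~\ref{thm:gauss} and
in~\eqref{eq:K}. We regard $\R^d$ as a subspace of $\ell^2$.

\section{Gaussian estimates}\label{sec:inputs}

Call a random vector $W$ in $\R^d$ \emph{$\sigma$-subgaussian} if
\[
 \E e^{\ip{\theta}{W}}\le e^{\sigma^2\norm{\theta}_2^2/2}
 \qquad(\theta\in\R^d).
\]
We use Talagrand's majorizing measure theorem~\cite{Tal87} and the comparison
theorem that follows from it; see~\cite[Theorems~2.10.1 and~2.10.11]{Tal21}.
Both are proved in Appendix~\ref{app}.

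\begin{theorem}[Majorizing measures]\label{thm:gauss}
There is a universal constant $L\ge1$ such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item $\gamma_2(S)\le Lg(S)$ for every nonempty $S\subset\ell^2$;
\item $\E\max_{s\in S}\ip{s}{W}\le L\sigma g(S)$ for every finite nonempty
$S\subset\R^d$ and every $\sigma$-subgaussian vector $W$ in $\R^d$.
\end{enumerate}
\end{theorem}

The other input is the variance inequality of Brascamp and
Lieb~\cite[Theorem~4.1]{BrL}, applied to a coordinate function.

\begin{theorem}[Variance bound]\label{thm:variance}
Let $X$ be a random vector in $\R^d$ with density proportional to
$p(x)e^{-\norm{x}_2^2/2}$, where $p$ is smooth, positive and log-concave.
Then $\Var(X_i)\le1$ for every $i\le d$.
\end{theorem}

\section{Truncation}\label{sec:truncation}

In this section and the next, $T\subset\R^d$ is finite and nonempty, and
$G=(g_1,\ldots,g_d)$. Fix
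\begin{equation}\label{eq:K}
 K=64L^2.
\end{equation}

\begin{lemma}[Truncation]\label{lem:truncation}
Let $\tau$ be a random point of $T$, defined on the same probability space as
$G$, such that $\E(g_i^2\mid\tau)\le2$ for every $i\le d$. Then, for any
vectors $u_t\in\R^d$, $t\in T$,
\begin{equation}\label{eq:truncation}
 \E\ip{\tau}{G}\le Kb(T)+\tfrac14\max_{t\in T}\norm{u_t}_1
                  +\tfrac14\,g(\{t-u_t:t\in T\}).
\end{equation}
\end{lemma}

\begin{proof}
Write $G=\xi+\zeta$ with $\xi_i=\max\{-K,\min\{g_i,K\}\}$, and put
$W=\E(\zeta\mid\tau)$. Then
\begin{equation}\label{eq:three}
 \E\ip{\tau}{G}=\E\ip{\tau}{\xi}+\E\ip{u_\tau}{W}+\E\ip{\tau-u_\tau}{W}.
\end{equation}
We bound the three terms in turn.

Given $\xi$, draw independent signs with means $\xi_i/K$. Unconditionally
these signs are independent and symmetric, since the $\xi_i$ are. By Jensen's
inequality,
\[
 \E\ip{\tau}{\xi}\le\E\max_{t\in T}\ip{t}{\xi}\le Kb(T).
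\]

Next, $|\zeta_i|=(|g_i|-K)_+\le g_i^2/K$, so the hypothesis gives
\begin{equation}\label{eq:sup}
 \norm{W}_\infty\le2/K.
\end{equation}
As $2/K\le1/4$, the second term in~\eqref{eq:three} is at most
$\frac14\max_t\norm{u_t}_1$.

For the third term we show that $W$ is $(2/\sqrt K)$-subgaussian. If
$|\lambda|\le1$, the symmetry of $\zeta_i$ and the power series of $\cosh$
give
\begin{equation}\label{eq:mgf}
 \E e^{\lambda\zeta_i}-1=\E(\cosh(\lambda\zeta_i)-1)
 \le\lambda^2\E(\cosh\zeta_i-1)
 \le\lambda^2\E e^{|g_i|-K}\le2\lambda^2/K,
\end{equation}
because $\E e^{|g_i|}\le4$ and $e^K\ge2K$. Split $\theta\in\R^d$ as
$\theta'+\theta''$, where $\theta'$ keeps the coordinates with
$|\theta_i|\le1$ and $\theta''$ keeps the others. By~\eqref{eq:sup},
\[
 \ip{\theta''}{W}\le2\norm{\theta''}_1/K\le2\norm{\theta''}_2^2/K.
\]
By Jensen's inequality, the independence of the $\zeta_i$
and~\eqref{eq:mgf},
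\[
 \E e^{\ip{\theta'}{W}}\le\E e^{\ip{\theta'}{\zeta}}
 \le e^{2\norm{\theta'}_2^2/K}.
\]
Together these give $\E e^{\ip{\theta}{W}}\le e^{2\norm{\theta}_2^2/K}$, as
claimed. Theorem~\ref{thm:gauss}(ii) now yields
\[
 \E\ip{\tau-u_\tau}{W}\le\E\max_{t\in T}\ip{t-u_t}{W}
 \le\frac{2L}{\sqrt K}\,g(\{t-u_t:t\in T\}),
\]
and $2L/\sqrt K=1/4$.
\end{proof}

\section{The minimization}\label{sec:construction}

For a family $u=(u_t)_{t\in T}$ of vectors in $\R^d$, define
\[
 Y_t(x)=\norm{u_t}_1+\ip{t-u_t}{x},\qquad
 \Phi(u)=\E\log\sum_{t\in T}e^{Y_t(G)}.
\]
We have $\Phi(u)\ge\E\max_tY_t(G)$. Since $\E Y_t(G)=\norm{u_t}_1\ge0$, it
follows that
\begin{equation}\label{eq:lower}
 \max_{t\in T}\norm{u_t}_1\le\Phi(u),\qquad
 g(\{t-u_t:t\in T\})\le\Phi(u).
\end{equation}
The function $\Phi$ is finite and convex, hence continuous. By the first
inequality in~\eqref{eq:lower}, it attains its minimum.

\begin{lemma}[Optimality conditions]\label{lem:optimal}
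If $u$ minimizes $\Phi$, there is a random point $\tau$ of $T$ such that
\begin{equation}\label{eq:optimal}
 \E(g_i^2\mid\tau)\le2\quad(i\le d),\qquad
 \Phi(u)\le\E\ip{\tau}{G}+\log|T|.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
 p_t(x)=\frac{e^{Y_t(x)}}{\sum_{s\in T}e^{Y_s(x)}},
\]
choose $\tau$ with $\Prob(\tau=t\mid G)=p_t(G)$, and let
$z_t=\E(G\mid\tau=t)$.

Fix $t\in T$. Suppose that $v\in\R^d$ and $c\in\R$ satisfy
$\norm{u_t+\lambda v}_1\le\norm{u_t}_1+\lambda c$ for $0<\lambda\le1$.
Replacing $u_t$ by $u_t+\lambda v$ adds at most $\lambda(c-\ip{v}{G})$ to
$Y_t(G)$, and cannot decrease $\Phi$. Since $\log(1+y)\le y$, this gives
\[
 \E\bigl[p_t(G)\bigl(e^{\lambda(c-\ip{v}{G})}-1\bigr)\bigr]\ge0.
\]
Dividing by $\lambda$ and letting $\lambda\downarrow0$, we get
$\ip{v}{z_t}\le c$ by dominated convergence. The choices $(v,c)=(\pm e_i,1)$
and $(v,c)=(-u_t,-\norm{u_t}_1)$ show that
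\begin{equation}\label{eq:firstorder}
 \norm{z_t}_\infty\le1,\qquad\norm{u_t}_1\le\ip{u_t}{z_t}.
\end{equation}

Given $\tau=t$, the vector $G$ has density proportional to
$p_t(x)e^{-\norm{x}_2^2/2}$. The function $p_t$ is log-concave, because $Y_t$
is affine and $\log\sum_se^{Y_s}$ is convex. By Theorem~\ref{thm:variance}
and~\eqref{eq:firstorder},
\[
 \E(g_i^2\mid\tau=t)\le1+z_{t,i}^2\le2.
\]

Finally, $\log\sum_se^{Y_s(G)}=Y_\tau(G)-\log p_\tau(G)$, and the entropy
$-\sum_tp_t\log p_t$ is at most $\log|T|$. Hence
\[
 \Phi(u)\le\E Y_\tau(G)+\log|T|
 =\E\ip{\tau}{G}+\E\bigl(\norm{u_\tau}_1-\ip{u_\tau}{z_\tau}\bigr)+\log|T|.
\]
The middle term is nonpositive by~\eqref{eq:firstorder}.
\end{proof}

\begin{proposition}\label{prop:finite}
For every finite nonempty $T\subset\R^d$ there are $u_t\in\R^d$, $t\in T$,
with
\[
 \max_{t\in T}\norm{u_t}_1\le2(K+1)b(T),\qquad
 g(\{t-u_t:t\in T\})\le2(K+1)b(T).
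\]
\end{proposition}

\begin{proof}
If $|T|=1$, take $u=0$. Otherwise $b(T)>0$. The statement is homogeneous, so
we may dilate $T$ and assume that $\log|T|\le b(T)$. Let $u$ minimize $\Phi$.
Combining~\eqref{eq:optimal}, \eqref{eq:truncation} and~\eqref{eq:lower}, we
obtain
\[
 \Phi(u)\le(K+1)b(T)+\tfrac12\Phi(u).
\]
Thus $\Phi(u)\le2(K+1)b(T)$, and~\eqref{eq:lower} gives both bounds.
\end{proof}

\section{Proof of the decomposition theorem}\label{sec:mainproof}

Only a compactness argument remains. Let $T\subset\ell^2$ be nonempty with
$b(T)<\infty$, and put
\[
 M=2(K+1)b(T),\qquad T_1=\{x\in\ell^2:\norm{x}_1\le M\}.
\]
The set $T_1$ is compact for coordinatewise convergence, so the product
$(T_1)^T$ is compact by Tychonoff's theorem. For finite nonempty $F\subset T$
and $d\ge1$, consider its closed subset
\[
 U_{F,d}=\Bigl\{u\in(T_1)^T:\
 \E\max_{t\in F}\sum_{i\le d}(t_i-u_{t,i})g_i\le M\Bigr\}.
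\]
By Jensen's inequality, deleting coordinates increases neither width. In
particular, the projection of $F$ onto $\R^d$ has Bernoulli width at most
$b(T)$. Apply Proposition~\ref{prop:finite} to this projection, give each
$t\in F$ the vector assigned to its image, and set $u_t=0$ for $t\notin F$.
This produces an element of $U_{F,d}$.

The sets $U_{F,d}$ decrease as $F$ and $d$ increase, so they have a common
point $u$. Let $T_2=\{t-u_t:t\in T\}$. Then $T_2\subset\ell^2$ and
$T\subset T_1+T_2$. Letting $d\to\infty$ for each fixed $F$ gives
$g(T_2)\le M$, since the series converge in $L^2$. By
Theorem~\ref{thm:gauss}(i), $\gamma_2(T_2)\le LM$. This proves
Theorem~\ref{thm:main} with $C=2L(K+1)$.
\qed

\begin{remark}
The signs enter the estimates only through Jensen's inequality. No minoration
or concentration inequality for Bernoulli processes is needed, and no result
of~\cite{BL2014,BMM,LZ} is used. Chaining occurs only in
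Theorem~\ref{thm:gauss}, and only for the Euclidean distance.
\end{remark}

\appendix
\section{Proof of the Gaussian estimates}\label{app}

We prove Theorem~\ref{thm:gauss} so that Theorem~\ref{thm:variance} is the
only nonelementary result taken on citation. Step~1 is a dyadic form of the
relation between Gaussian width and least-squares error on which Zadik's
proof~\cite{Zadik} is based; see also~\cite{PZ} and van Handel's
interpolation method~\cite{vH}. Step~2 uses a change of measure in place of
the information-theoretic part of~\cite{Zadik}. The remaining steps are
standard; compare~\cite{Tal21}.

\begin{proof}[Proof of \textup{(i)}]
First let $S$ be finite with $|S|\ge2$; a singleton is its own net. After an
isometry and a dilation, $S\subset\R^d$ and $\diam_2(S)=1$, so that
$g(S)\ge1/\sqrt{2\pi}$. Let $\pi:\R^d\to S$ be a measurable nearest-point
map.

\emph{Step 1: projections.} For $t\in S$ and $k\ge0$, put
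$R_k(t)=\E\norm{\pi(t+2^{-k}G)-t}_2^2$. The maximum
\[
 M_k=\max_{s\in S}\bigl(\ip{s-t}{G}-2^{k-1}\norm{s-t}_2^2\bigr)
 \qquad(k\ge-1)
\]
is nonnegative and is attained at $s=\pi(t+2^{-k}G)$. Using this point in
$M_{k-1}$ gives $\E M_{k-1}\ge\E M_k+2^{k-2}R_k(t)$. Since
$\E M_{-1}\le g(S)$,
\begin{equation}\label{eq:risk}
 \sum_{k\ge0}2^kR_k(t)\le4g(S).
\end{equation}

\emph{Step 2: a random walk.} Fix $Z_0\in S$ and let
$Z_{k+1}=\pi(Z_k+2^{-k}G_k)$, where the $G_k$ are independent copies of $G$.
Put
\[
 h_k(t)=-\log\E\exp\bigl(-4^k\norm{Z_k-t}_2^2/2\bigr)\ge0.
\]
For fixed $t$ and $k$, let $f(x)=2\cdot4^k\norm{\pi(t+2^{-k}x)-t}_2^2$. A
shift of the Gaussian measure and Jensen's inequality give, for $v\in\R^d$,
\[
 \E e^{-f(G+v)}=\E e^{-f(G)+\ip{v}{G}-\norm{v}_2^2/2}
 \ge e^{-2\cdot4^kR_k(t)-\norm{v}_2^2/2}.
\]
Apply this to $G_k$ with $v=2^k(Z_k-t)$, conditionally on $Z_k$, and average.
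The result is $h_{k+1}(t)\le h_k(t)+2\cdot4^kR_k(t)$. As $h_0(t)\le1/2$,
\eqref{eq:risk} yields
\begin{equation}\label{eq:hsum}
 \sum_{k\ge0}2^{-k}h_k(t)\le1+2\sum_{k\ge0}2^kR_k(t)\le1+8g(S).
\end{equation}

\emph{Step 3: nets.} Let $\mu=\sum_{k\ge0}2^{-k-1}\operatorname{Law}(Z_k)$.
For $n\ge1$, let $\rho_n(t)\in[0,1]$ be the least radius of a closed ball
about $t$ with $\mu$-measure at least $1/N_n$. Run through $S$ in order of
increasing $\rho_n$, and keep a point if its ball is disjoint from the balls
of the points already kept. The kept points form a set $S_n\subset S$ with
$|S_n|\le N_n$ and $\dist_2(t,S_n)\le2\rho_n(t)$ for all $t\in S$. Put
$S_0=\{Z_0\}$.

If $\rho_n(t)>0$, let $k\ge1$ be the least integer with
$4^k\rho_n(t)^2\ge2^{n+1}$. Then $2^{n/2}\rho_n(t)\le3\cdot2^{n-k}$. The open
ball of radius $\rho_n(t)$ about $t$ has measure at most $1/N_n$, so
\[
 2^{-k-1}e^{-h_k(t)}\le\int e^{-4^k\norm{s-t}_2^2/2}\,d\mu(s)
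 \le\frac1{N_n}+e^{-2^n}\le\frac2{N_n}.
\]
Hence $2^n\le H_k:=k+2+2h_k(t)$. Grouping the indices $n$ according to $k$,
we get
\[
 \sum_{n\ge1}2^{n/2}\rho_n(t)
 \le3\sum_{k\ge1}2^{-k}\sum_{n:\,2^n\le H_k}2^n
 \le6\sum_{k\ge1}2^{-k}H_k\le Cg(S),
\]
by~\eqref{eq:hsum} and $g(S)\ge1/\sqrt{2\pi}$. Thus every finite $S$ contains
admissible nets for which the sum in~\eqref{eq:gamma} is at most $Cg(S)$.

\emph{Step 4: infinite sets.} Let $g(S)<\infty$. Every finite subset of $S$
is covered by $N_n$ balls of radius $Cg(S)2^{-n/2}$, so $\overline S$ is
compact. Take finite sets $F_1\subset F_2\subset\cdots\subset S$ whose union
is dense in $S$. List the $n$th net of $F_m$ as a tuple of fixed length,
allowing repetitions. Along a diagonal subsequence in $m$, these tuples
converge for every $n$, and the limits are admissible nets. For these nets,
each partial sum in~\eqref{eq:gamma} is at most $Cg(S)$ on $\bigcup_mF_m$,
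and by continuity on $S$. Hence $\gamma_2(S)\le Cg(S)$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
We may assume $\sigma=1$. The subgaussian bound forces $\E W=0$. By (i) and
orthogonal projection, there are admissible nets $S_n\subset\R^d$ for which
the sum in~\eqref{eq:gamma} is at most $Cg(S)$ on $S$. Let $V$ be the least
nonnegative number such that
\[
 \ip{x-y}{W}\le V2^{n/2}\norm{x-y}_2
 \qquad(n\ge1,\ x\in S_n,\ y\in S_{n-1}).
\]
The Chernoff and union bounds give
$\Prob(V>a)\le\sum_{n\ge1}(4e^{-a^2/2})^{2^n}$ for $a>0$, so $\E V\le C$.
For $s\in S$, let $s_n$ be a point of $S_n$ nearest to $s$. Then $s_n\to s$,
the point $s_0$ does not depend on $s$, and
\[
 \ip{s-s_0}{W}\le V\sum_{n\ge1}2^{n/2}\norm{s_n-s_{n-1}}_2\le CVg(S).
\]
Taking the maximum over $s$ and then the expectation proves (ii).
\end{proof}

\end{document}
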